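\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mrs}{\mathcal{M}(G)^{\rm rs}}
\newcommand{\Msm}{\mathcal{M}(G)^{\rm sm}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Dol}{\mathsf{Dol}}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Involutions of Higgs moduli and the polar decomposition]
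{Anti-holomorphic involutions of Higgs bundle moduli spaces and the polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Garc\'{\i}a-Prada on the
involutions of the moduli space of $G$-Higgs bundles induced by anti-holomorphic
involutions of the Riemann surface and of the semisimple group $G$. The theorem
describes the fixed points as pseudo-real Higgs bundles, as representations of the
orbifold fundamental group, and as branes. One polar decomposition handles both
involutions and both sides of the non-abelian Hodge correspondence. We also correct
the range of the central element that labels the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g_X\geq 2$ and a connected
complex semisimple Lie group $G$ with center $Z$. Write $\cM(G)$ for the moduli space
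of polystable $G$-Higgs bundles on $X$. Anti-holomorphic involutions $\alpha$ of $X$
and $\sigma$ of $G$ give rise to two involutions
\begin{equation}\label{iota}
\begin{aligned}
\iota^{\pm}\,:\,\cM(G)&\lra\cM(G)\\
(E,\varphi)&\longmapsto(\alpha^*\sigma(E),\pm\alpha^*\sigma(\varphi)).
\end{aligned}
\end{equation}

Biswas and Garc\'{\i}a-Prada \cite{BG} described their fixed points in three ways.
The smooth fixed points come from pseudo-real Higgs bundles, on which $\alpha$ lifts
to a map whose square is a central element $c$. Pseudo-real Higgs bundles correspond
to reductive representations of the orbifold fundamental group of $(X,\alpha)$ in an
extension of $\Z/2\Z$ by $G$. Finally, they form branes in the sense of \cite{KW}, of
type $(A,A,B)$ for $\iota^+$ and $(A,B,A)$ for $\iota^-$. Our aim is a short proof of
these three statements, which are Theorems \ref{fixed}, \ref{reps} and \ref{branes}
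below.

The substantial one is the correspondence with representations. For it, \cite{BG}
refers to Biswas--Garc\'{\i}a-Prada--Hurtubise \cite[Proposition 5.6]{BGH1}, which
concerns the sign $+$. That paper finds an invariant Hermite--Einstein metric as a
fixed point in the space of such metrics, and then builds a twisted holonomy from
paths. Both signs are treated by Biswas--Calvo--Garc\'{\i}a-Prada \cite{BCG}, in the
wider setting of real groups. They minimize the integral of the moment map over
invariant metrics and prove a real version of the Donaldson--Corlette theorem. The
brane types go back to Baraglia--Schaposnik \cite{BS1,BS2}.

The proof given here takes an arbitrary harmonic metric, writes the lift of $\alpha$
in polar form $ue^s$, and keeps the unitary part $u$. Uniqueness of the polar form
shows that $u^2=c$, that $u$ is conjugate to the given lift, and that $u$ is well
defined up to unitary conjugation. These few lines (Proposition \ref{key}) apply
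unchanged to Higgs bundles and to flat bundles, and to either sign. The two signs
differ only in how $u$ is extended from a maximal compact subgroup to $G$. No real
or equivariant version of the non-abelian Hodge theorem is used.

The computation with the polar form is classical. It is the one by which Borel and
Serre \cite{BoS} reduce Galois cohomology to a maximal compact subgroup, and by which
Adams and Ta\"{\i}bi \cite{AT} compare Galois and Cartan cohomology. It appears for
bundles over a point in \cite[Section 3.2]{BGH2}, and it is an algebraic form of the
fixed point argument of \cite{BGH1}. What we add is that, applied to isomorphisms
between harmonic bundles, it yields the whole correspondence at once.

One assertion of \cite{BG} needs amending. There $c$ is taken to satisfy $c^2=1$.
For $G=\mathrm{SL}(4,\C)$ this misses some smooth fixed points (Remark \ref{sl4}), so
we allow every $c\in Z$ fixed by $\sigma$. The original statement follows whenever
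$Z$ has no $\sigma$-fixed element of order four.

\section{Higgs bundles, flat bundles and harmonic bundles}

\subsection{The moduli spaces}\label{moduli}

Let $\tau$ be a compact conjugation of $G$ and $H=G^\tau$. Then
$\lieg=\lieh\oplus i\lieh$, and $Z$ is a finite subgroup of $H$. An automorphism of
$G$ and its differential are denoted by the same letter.

A {\bf $G$-Higgs bundle} consists of a holomorphic principal $G$-bundle $E$ and a
holomorphic $1$-form $\varphi$ with values in $E(\lieg)$. We include all topological
types in $\cM(G)$. A stable Higgs bundle with automorphism group $Z$ is
{\bf regularly stable}. These form a dense Zariski open subset $\Mrs$ of $\cM(G)$,
contained in the smooth locus $\Msm$ (see \cite[Section II]{Fa}).

A representation $\pi_1(X)\to G$, or the associated flat bundle, is {\bf reductive}
if $\lieg$ is a semisimple $\pi_1(X)$-module. The variety of conjugacy classes of
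reductive representations is denoted by $\cR(G)$.

\subsection{Harmonic bundles and their isomorphisms}

A {\bf harmonic bundle} is a triple $x=(P,A,\psi)$, where $P$ is a principal
$H$-bundle, $A$ is a connection on $P$, and $\psi\in\Omega^1(X,P(i\lieh))$, such that
\begin{equation}\label{harmonic}
F_A+\tfrac12[\psi,\psi]=0,\qquad d_A\psi=0,\qquad d_A{*\psi}=0 .
\end{equation}
On $E=P\times^HG\supset P$ it defines a Higgs bundle and a flat bundle,
$$
\Dol(x)=(E,\overline\partial_A,\psi^{1,0}),\qquad \dR(x)=(E,A+\psi).
$$
From now on $\T$ stands for either $\Dol$ or $\dR$. The non-abelian Hodge theorem of
Hitchin, Simpson, Donaldson and Corlette \cite{Hi,Si1,Si2,Do,Co} reads as follows
(see also \cite{GGM}).

\begin{theorem}\label{hodge}
Give the set of isomorphism classes of harmonic bundles the quotient of the
$C^\infty$ topology. Then $\Dol$ and $\dR$ induce homeomorphisms from it onto $\cM(G)$
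and $\cR(G)$.
\end{theorem}

A section $s$ of $P(i\lieh)$, viewed as an equivariant function on $P$, defines a
gauge transformation $e^s$ of $E$ by $e^s(p)=p\exp s(p)$ for $p\in P$. By the Cartan
decomposition, every point of $E$ is uniquely of the form $p\exp v$ with $p\in P$ and
$v\in i\lieh$. Hence every $C^\infty$ isomorphism $f:E\to E'=P'\times^HG$ has a unique
{\bf polar decomposition}
$$
f=ue^s,\qquad u(P)=P',\quad s\in\Omega^0(X,P(i\lieh)).
$$
The next lemma is the usual uniqueness statement for harmonic metrics.

\begin{lemma}\label{polar}
Let $f=ue^s$ be an isomorphism $\T(x)\to\T(x')$. Then $u$ is an isomorphism of
harmonic bundles $x\to x'$, and $e^{ts}$ is an automorphism of $\Dol(x)$ and of
$\dR(x)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Embed $G$ in $\mathrm{GL}(V)$ with $H\subset\mathrm{U}(V)$. Then $f$ is a section of
the harmonic vector bundle $\Hom(P(V),P'(V))$, which has a unitary connection $\nabla$
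and the field $\Psi f=\psi'f-f\psi$. By the K\"ahler identities, a section of a
harmonic vector bundle is killed by $\nabla+\Psi$ if and only if it is killed by
$\nabla^{0,1}+\Psi^{1,0}$ \cite[Lemma 1.2]{Si1}. So $f$ is killed by both, and
separating types gives $\nabla f=0$ and $\psi'f=f\psi$.

As $\psi$ and $\psi'$ are self-adjoint, $f^*f=e^{2s}$ is parallel and commutes with
$\psi$. The same then holds for its real powers. Thus $e^{ts}$ preserves $(A,\psi)$,
and $u=fe^{-s}$ carries $(A,\psi)$ to $(A',\psi')$.
\end{proof}

\subsection{The hyper-K\"ahler structure}

The manifold $\Mrs$ is hyper-K\"ahler, of real dimension $4m$ with
$m=(g_X-1)\dim G$ \cite{Hi}. A tangent vector at $x$ is a form
$\xi=\dot A+\dot\psi\in\Omega^1(X,P(\lieg))$ that solves the linearization of
\eqref{harmonic} and is orthogonal to the gauge orbit. The metric and the complex
structures are
\begin{equation}\label{hk}
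\|\xi\|^2=-\int_XB(\xi\wedge *\tau\xi),\qquad
J_1\xi=*\tau\xi,\qquad J_2\xi=i\xi,\qquad J_3=J_1J_2,
\end{equation}
where $B$ is the Killing form and $\tau$ acts on the values of $\xi$. Here $J_1$ is
the complex structure of $\cM(G)$ and $J_2$ is that of $\cR(G)$.

Let $\omega_j$ be the K\"ahler form of $J_j$. The holomorphic symplectic forms are
$\Omega_1=\omega_2+i\omega_3$ and its cyclic permutations $\Omega_2$, $\Omega_3$. A
submanifold is {\bf special Lagrangian} for $J_j$ if it is Lagrangian for $\omega_j$
and the holomorphic volume form $\Omega_j^m$ has constant phase on it.

\section{Pseudo-real structures}

\subsection{Twisting by the involutions}

By a theorem of Cartan we may choose $\tau$ to commute with $\sigma$. Then
$\theta=\sigma\tau$ is a holomorphic involution. Fix the sign in \eqref{iota}, and put
$\nu=\sigma$ for the sign $+$ and $\nu=\theta$ for the sign $-$. Since $\tau=-1$ on
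$i\lieh$,
\begin{equation}\label{nu}
\nu=\sigma\ \text{ on }H,\qquad \nu=\pm\sigma\ \text{ on }i\lieh .
\end{equation}

Let $\kappa$ be $\sigma$ or $\nu$. For a principal bundle $E$, the bundle
$\alpha^*\kappa(E)$ is the same manifold, with the projection composed with $\alpha$
and the group acting through $\kappa$. So an isomorphism $E\to\alpha^*\kappa(E)$ is a
{\bf $\kappa$-lift}: a diffeomorphism $f$ of $E$ that covers $\alpha$ and satisfies
$f(eg)=f(e)\kappa(g)$. We regard connections and Higgs fields as $\lieg$-valued forms
on the total space, and transport them by applying $\kappa$ to their values. If $E$ is
holomorphic, then so is $\alpha^*\sigma(E)$, with the conjugate complex structure.

Define the twists of Higgs bundles, flat bundles and harmonic bundles by
\begin{align*}
(E,\varphi)^\dagger&=(\alpha^*\sigma(E),\pm\sigma\varphi),\\
(E,D)^\dagger&=(\alpha^*\nu(E),\nu D),\\
(P,A,\psi)^\dagger&=(\alpha^*\sigma(P),\sigma A,\pm\sigma\psi).
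\end{align*}
The first is $\iota^\pm$. The third is again harmonic, because \eqref{harmonic} is
unchanged by $\sigma$ and by a change of sign of $\psi$ or of $*$. We have
\begin{equation}\label{commute}
\T(x^\dagger)=\T(x)^\dagger
\end{equation}
through the identification that is the identity on $P$. For $\dR$, this is the
equality $\sigma A\pm\sigma\psi=\nu(A+\psi)$ given by \eqref{nu}. For $\Dol$, the
connections $A$ and $\sigma A$ have the same horizontal spaces, while $\alpha$ and
$\sigma$ reverse the horizontal and the vertical complex structures. Each of $\alpha$
and $\sigma$ exchanges the two types of $1$-forms, so $(\pm\sigma\psi)^{1,0}$ on the
twisted bundle is $\pm\sigma(\psi^{1,0})$.

\begin{definition}
Let $c$ belong to the group $Z^\sigma$ of $\sigma$-fixed central elements. A
{\bf $c$-structure} on a Higgs, flat or harmonic bundle $y$ is an isomorphism
$f:y\to y^\dagger$ whose square, as a self-map of the total space, is right
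multiplication by $c$. Isomorphisms of pairs $(y,f)$ are required to intertwine the
maps $f$.
\end{definition}

On a Higgs bundle, a $c$-structure is an anti-holomorphic $\sigma$-lift with square
$c$ that sends $\varphi$ to $\pm\varphi$. The pair is then an
$(\alpha,\sigma,c,\pm)$-{\bf pseudo-real} Higgs bundle in the sense of \cite{BG}. We
call it polystable if the underlying Higgs bundle is, and write
$\cM(G,\alpha,\sigma,c,\pm)$ for the set of isomorphism classes of polystable pairs.
(An equivalent definition of polystability, by invariant parabolic subalgebra bundles,
is given in \cite{BGH1} and recalled in \cite[Section 3.3]{BG}. We do not use it, and
we do not reprove the equivalence.) Let
$$
\cL_c^\pm\subset\cM(G)
$$
be the image of $\cM(G,\alpha,\sigma,c,\pm)$ under the map that forgets $f$.

\subsection{Reduction to the maximal compact subgroup}

Take $\kappa=\sigma$ if $\T=\Dol$, and $\kappa=\nu$ if $\T=\dR$. A $c$-structure $u$
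on a harmonic bundle $x$ extends uniquely to a $\kappa$-lift of $E$, again written
$u$. By \eqref{commute} this is a $c$-structure on $\T(x)$.

\begin{proposition}\label{key}
The assignment $(x,u)\mapsto(\T(x),u)$ is a bijection from the isomorphism classes of
harmonic bundles with $c$-structure to those of polystable Higgs bundles
(respectively, reductive flat bundles) with $c$-structure.
\end{proposition}

\begin{proof}
If $u$ is a $\kappa$-lift preserving $P$ and $s$ is a section of $P(i\lieh)$, then
$s^u=\kappa\circ s\circ u$ is another such section, and $e^su=ue^{s^u}$.

{\it Surjectivity.} By Theorem \ref{hodge} it suffices to consider a $c$-structure
$f$ on some $\T(x)$. By \eqref{commute} it is an isomorphism $\T(x)\to\T(x^\dagger)$.
Lemma \ref{polar} gives $f=ue^s$, where $u:x\to x^\dagger$ is an isomorphism and
$e^{s/2}$ is an automorphism of $\T(x)$. The equation $f^2=c$ reads
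$$
u^2e^{s^u}=ce^{-s}.
$$
As $c\in H$, both sides are polar decompositions. Hence $u^2=c$ and $s^u=-s$. So $u$
is a $c$-structure on $x$, and $e^{s/2}f=ue^{s/2}$. This says that $e^{s/2}$ is an
isomorphism $(\T(x),f)\to(\T(x),u)$.

{\it Injectivity.} Let $h:(\T(x),u)\to(\T(x'),u')$ be an isomorphism. By Lemma
\ref{polar}, $h=ke^s$ with $k:x\to x'$ an isomorphism. The equation $hu=u'h$ reads
$$
(ku)\,e^{s^u}=(u'k)\,e^s .
$$
These are two polar decompositions of one isomorphism $E\to\alpha^*\kappa(E')$. Hence
$ku=u'k$, and $k$ is an isomorphism $(x,u)\to(x',u')$.
\end{proof}

\begin{corollary}\label{closed}
The subset $\cL_c^\pm$ of $\cM(G)$ is closed.
\end{corollary}

\begin{proof}
Represent a convergent sequence in $\cL_c^\pm$ by harmonic bundles $(P,A_n,\psi_n)$
converging in $C^\infty$ to $(P,A,\psi)$. By Proposition \ref{key} they carry
$c$-structures $u_n:P\to P$. Since $u_n$ covers $\alpha$, the equation
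$u_n^*(\sigma A_n)=A_n$ expresses $du_n$ in terms of $u_n$ and $A_n$. As $P$ is
compact, it follows inductively that the derivatives of the $u_n$ of each order are
uniformly bounded. A subsequence therefore converges in $C^\infty$, and its limit is a
$c$-structure on $(P,A,\psi)$.
\end{proof}

\begin{remark}
For the sign $+$, Lemma \ref{polar} shows that the $c$-structures on $\Dol(x)$ and on
$\dR(x)$ are the same maps. For the sign $-$ the passage through $u$ matters, as
automorphism groups are not preserved. The trivial harmonic bundle with its obvious
$1$-structure gives a Higgs pair with automorphism group $G^\sigma$ and a flat pair
with automorphism group $G^\theta$.
\end{remark}

\section{Fixed points of the involutions}

\subsection{Fixed points and pseudo-real Higgs bundles}

Put $N=\{z\sigma(z):z\in Z\}$. As in \cite{BGH2}, the natural index set is the finite
group $Z^\sigma/N$.

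\begin{theorem}\label{fixed}
\mbox{}
\begin{enumerate}
\item The set $\cL_c^\pm$ is fixed pointwise by $\iota^\pm$, and it depends only on
the class of $c$ in $Z^\sigma/N$.
\item The fixed locus of $\iota^\pm$ in $\Mrs$ is the disjoint union, over these
classes, of the sets $\cL_c^\pm\cap\Mrs$. Each of them is open and closed in that
locus.
\item The fixed locus of $\iota^\pm$ in $\Msm$ is
$\Msm\cap\bigcup_{c\in Z^\sigma}\cL_c^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
A polystable Higgs bundle $y$ is fixed exactly when there is an isomorphism
$f:y\to y^\dagger$. For $z\in Z$, the map $f_z(e)=f(e)z$ is another one, and
$f_z^2(e)=f^2(e)z\sigma(z)$. This proves (1).

If $y$ is regularly stable, we argue as in \cite{BG}. The automorphism $f^2$ of $y$ is
an element $c\in Z$, and $\sigma(c)=c$ because $f$ commutes with $f^2$. Every
isomorphism $y\to y^\dagger$ is some $f_z$, so $y$ determines the class of $c$. The
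sets in (2) are thus disjoint and cover the fixed locus. They are finite in number and
closed in it by Corollary \ref{closed}, hence also open.

Twisting turns a holomorphic family over $S$ into a holomorphic family over the
conjugate of $S$, so $\iota^\pm$ is an anti-holomorphic involution of the variety
$\cM(G)$. Near a smooth fixed point it is complex conjugation in suitable coordinates.
The complement of $\Mrs$ lies locally in the zero set of a nonzero holomorphic
function, and such a zero set contains no nonempty open subset of
$\R^{2m}\subset\C^{2m}$. So the point is a limit of regularly stable fixed points. Now
(3) follows from (2) and Corollary \ref{closed}.
\end{proof}

Note that $N$ contains all squares in $Z^\sigma$. If $Z^\sigma$ has no element of
order four, every class therefore has a representative with $c^2=1$, and we obtain
\cite[Proposition 4.1]{BG} as stated there.

\subsection{Correspondence with representations}

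The {\bf orbifold fundamental group} $\Gamma$ of $(X,\alpha)$ is the group of
diffeomorphisms of the universal cover $\widetilde X$ that lie over the identity or
over $\alpha$. We call these even and odd respectively; the even ones form $\pi_1(X)$.

For $c\in Z^\sigma$, let $\widehat G=G\sqcup G\epsilon$ be the group defined by
$$
g\epsilon=\epsilon\,\nu(g),\qquad \epsilon^2=c .
$$
Writing $g\epsilon^j$ as $(g,j)$ gives the group law on $G\times\Z/2\Z$ used in
\cite{BG}. Let $\Hom_c^\pm(\Gamma,\widehat G)$ be the set of homomorphisms that send
even elements into $G$ and odd elements into $G\epsilon$. Such a homomorphism is
{\bf reductive} if its restriction to the index two subgroup $\pi_1(X)$ is.

\begin{theorem}\label{reps}
For either sign and every $c\in Z^\sigma$, there is a natural bijection between
$\cM(G,\alpha,\sigma,c,\pm)$ and the set of $G$-conjugacy classes of reductive
elements of $\Hom_c^\pm(\Gamma,\widehat G)$. Forgetting the pseudo-real structure
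corresponds to restricting to $\pi_1(X)$.
\end{theorem}

\begin{proof}
Proposition \ref{key}, applied to $\Dol$ and to $\dR$, identifies
$\cM(G,\alpha,\sigma,c,\pm)$ with the set of classes of reductive flat bundles $E$
with a $c$-structure $f$. Setting $e\epsilon=f(e)$, such a structure is the same as an
extension of the action of $G$ on $E$ to $\widehat G$ in which $\epsilon$ covers
$\alpha$ and preserves the horizontal distribution.

Choose a horizontal map $t:\widetilde X\to E$ over $X$. It is unique up to
$t\mapsto tg$ with $g\in G$. If $\gamma\in\Gamma$ has parity $j\in\{0,1\}$, then
$w\mapsto t(\gamma w)\epsilon^j$ is another such map. So there is a unique
$\delta(\gamma)\in G\epsilon^j$ with
$$
t(\gamma w)\,\delta(\gamma)=t(w)\qquad\text{for all }w\in\widetilde X .
$$
By uniqueness $\delta$ is a homomorphism, and replacing $t$ by $tg$ replaces $\delta$
by $g^{-1}\delta g$.

Conversely, given $\delta$, let $E_\delta$ be the quotient of
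$\widetilde X\times\widehat G$ by the action
$\gamma(w,a)=(\gamma w,\delta(\gamma)a)$. This is the flat bundle
$\pi_1(X)\backslash(\widetilde X\times G)$ of $\delta|_{\pi_1(X)}$, and right
multiplication extends the action of $G$ to $\widehat G$ as required. The two
constructions are inverse to each other: $t(w)=[w,1]$ recovers $\delta$, and
$[w,a]\mapsto t(w)a$ is an isomorphism $E_\delta\to E$.
\end{proof}

\begin{remark}\label{sl4}
Elements with $c^2=1$ do not suffice in Theorem \ref{fixed}. Let
$G=\mathrm{SL}(4,\C)$ and $\sigma=\tau$, so that $Z^\sigma=\{\pm1,\pm i\}$ and
$N=\{\pm1\}$. For the sign $-$ and $c=i$, the group $\widehat G$ consists of the
matrices of determinant $\pm1$, with $\epsilon$ the scalar $e^{i\pi/4}$. Let $g_X=3$
and let $\alpha$ have no fixed points. Then
$\Gamma=\langle\gamma_1,\dots,\gamma_4\mid\gamma_1^2\gamma_2^2\gamma_3^2\gamma_4^2\rangle$
with odd generators. Choose $a,b\in\mathrm{SU}(4)$ such that $a^2$ and $b^2$ together
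act irreducibly on $\C^4$, and set
$$
\delta(\gamma_1)=\delta(\gamma_2)^{-1}=a\epsilon,\qquad
\delta(\gamma_3)=\delta(\gamma_4)^{-1}=b\epsilon .
$$
The restriction of $\delta$ to $\pi_1(X)$ is unitary and irreducible. It therefore
gives a regularly stable Higgs bundle $(E,0)$ in $\cL_i^-$, which also lies in
$\cL_i^+$ because its Higgs field vanishes. By Theorem \ref{fixed}(2), this smooth
fixed point has no pseudo-real structure with $c=\pm1$.
\end{remark}

\subsection{Branes}

The last statement concerns the hyper-K\"ahler manifold $\Mrs$ and the image in it of
the pseudo-real moduli space. The types are found by a direct computation, as in
\cite{BS1,BS2}, and the passage from complex to special Lagrangians is standard.

\begin{theorem}\label{branes}
Let $k=3$ for the sign $+$ and $k=2$ for the sign $-$. The involution $\iota^\pm$ is
an isometry of $\Mrs$. It is holomorphic for $J_k$ and anti-holomorphic for the other
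two complex structures. The set $L=\cL_c^\pm\cap\Mrs$ is a complex Lagrangian
submanifold for $(J_k,\Omega_k)$, and it is special Lagrangian for the other two.
\end{theorem}

\begin{proof}
By \eqref{nu} and \eqref{commute}, the derivative of $\iota^\pm$ is
$\xi\mapsto\alpha^*\nu(\xi)$. Now $\alpha$ is conformal and $\alpha^*$ anticommutes
with $*$, while $\nu$ commutes with $\tau$ and preserves $B(v,\tau v)$. By \eqref{hk},
the derivative is an isometry and anticommutes with $J_1$. It anticommutes with $J_2$
if $\nu=\sigma$, and commutes with $J_2$ if $\nu=\theta$. The claim for $J_3=J_1J_2$
follows.

By Theorem \ref{fixed}(2), $L$ is open in the fixed locus. So it is a submanifold, and
its tangent spaces are the $+1$ eigenspaces of the derivative. These are preserved by
$J_k$, and they have real dimension $2m$ because $J_1$ exchanges the two eigenspaces.
For $j\neq k$ the involution changes the sign of $\omega_j$, so $\omega_j|_L=0$. Hence
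$\Omega_k|_L=0$. Moreover, for $j\neq k$ the form $\Omega_j$ restricts to $\omega_k$
or to $i\omega_k$. Thus $\Omega_j^m|_L$ is a constant multiple of the volume form
$\omega_k^m/m!$ of $L$.
\end{proof}

\begin{corollary}
On all of $\cR(G)$, the involution $\iota^\pm$ is
$[\rho]\mapsto[\nu\circ\rho\circ\alpha_*]$. In particular, the fixed locus of
$\iota^-$ is a complex subvariety of $\cR(G)$.
\end{corollary}

\begin{proof}
The formula is \eqref{commute} in terms of holonomy, and $\theta$ is algebraic.
\end{proof}

\begin{remark}
This is \cite[Corollary 4.11]{BG}. The case $\sigma=\tau$ is due to
Baraglia--Schaposnik \cite{BS1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} J. Adams and O. Ta\"{\i}bi, Galois and Cartan cohomology of real groups,
{\it Duke Math. J.} {\bf 167} (2018), 1057--1097.

\bibitem{BS1} D. Baraglia and L. P. Schaposnik, Higgs bundles and $(A,B,A)$-branes,
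{\it Comm. Math. Phys.} {\bf 331} (2014), 1271--1300.

\bibitem{BS2} D. Baraglia and L. P. Schaposnik, Real structures on moduli spaces of
Higgs bundles, {\it Adv. Theor. Math. Phys.} {\bf 20} (2016), 525--551.

\bibitem{BCG} I. Biswas, L. A. Calvo and O. Garc\'{\i}a-Prada, Real Higgs pairs and
non-abelian Hodge correspondence on a Klein surface, arXiv:1904.10878.

\bibitem{BG} I. Biswas and O. Garc\'{\i}a-Prada, Anti-holomorphic involutions of the
moduli spaces of Higgs bundles, arXiv:1401.7236, version dated 31 January 2015.

\bibitem{BGH1} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise, Pseudo-real principal
Higgs bundles on compact K\"ahler manifolds, {\it Ann. Inst. Fourier} {\bf 64} (2014),
2527--2562; arXiv:1209.5814.

\bibitem{BGH2} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise, Pseudo-real principal
$G$-bundles over a real curve, {\it J. London Math. Soc.} {\bf 93} (2016), 47--64;
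arXiv:1502.00563.

\bibitem{BoS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie
galoisienne, {\it Comment. Math. Helv.} {\bf 39} (1964), 111--164.

\bibitem{Co} K. Corlette, Flat $G$-bundles with canonical metrics,
{\it J. Differential Geom.} {\bf 28} (1988), 361--382.

\bibitem{Do} S. K. Donaldson, Twisted harmonic maps and the self-duality equations,
{\it Proc. London Math. Soc.} {\bf 55} (1987), 127--131.

\bibitem{Fa} G. Faltings, Stable $G$-bundles and projective connections,
{\it J. Algebraic Geom.} {\bf 2} (1993), 507--568.

\bibitem{GGM} O. Garc\'{\i}a-Prada, P. B. Gothen and I. Mundet i Riera, The
Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations,
arXiv:0909.4487.

\bibitem{Hi} N. J. Hitchin, The self-duality equations on a Riemann surface,
{\it Proc. London Math. Soc.} {\bf 55} (1987), 59--126.

\bibitem{KW} A. Kapustin and E. Witten, Electric-magnetic duality and the geometric
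Langlands program, {\it Commun. Number Theory Phys.} {\bf 1} (2007), 1--236.

\bibitem{Si1} C. T. Simpson, Higgs bundles and local systems,
{\it Publ. Math. IH\'ES} {\bf 75} (1992), 5--95.

\bibitem{Si2} C. T. Simpson, Moduli of representations of the fundamental group of a
smooth projective variety II, {\it Publ. Math. IH\'ES} {\bf 80} (1994), 5--79.

\end{thebibliography}

\end{document}
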